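\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RZ}{\mathbb R}
\newcommand{\CZ}{\mathbb C}
\newcommand{\PZ}{\mathbb P}
\newcommand{\st}[1]{\par\vspace{.15in}\noindent{\bf #1}\ }
\newcommand{\pf}{\par\vspace{.1in}\noindent{\it Proof.}\ }
\newcommand{\fin}{\hfill$\Box$\par\vspace{.15in}}
\begin{document}

\begin{center}
{\LARGE\bf Field Strength and Spectral Parameter\\[2mm]
in Integrable $\sigma$-Models}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $S^2$ $\sigma$-model is equivalent to an abelian gauge field coupled to a
charged one-form. We prove that, for solutions of the field equations, the
charged form is redundant. On any Riemann surface a non-zero field strength
determines the solution up to gauge and the spectral parameter. The same holds
for the hyperbolic model, for the affine Toda system of every simple group and,
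with the composite connection as datum, for the $O(n+1)$ and $\CZ\PZ^n$ models.
On backgrounds of higher dimension the field strength determines the map unless
the map projects to a surface. For the Heisenberg model the only bounded
exceptions to uniqueness are the periodic travelling waves.
\end{abstract}

\section{Introduction}

The purpose of this paper is to sharpen the correspondence between
$\sigma$-models and abelian gauge theories due to Lin, Pashaev and Roan
\cite{LPR}. Their main theorem identifies a map $S$ from a simply connected
manifold to $S^2$, modulo rotations, with a pair $(A,s)$ made of a
$U(1)$-connection and a charged one-form. They then obtain the spectral
parameters of the sinh-Gordon and nonlinear Schr\"odinger (NLS) equations
\cite{Po,ZT} from global symmetries of the pair. For general maps both members
of the pair are needed, because composing $S$ with an area preserving
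diffeomorphism leaves the field strength $F(A)$ unchanged. We show that on
solutions of the field equations $s$ can be discarded. Our main result,
Theorem~1, says that the fibres of the map
\[
(A,s)\ \longmapsto\ F(A)
\]
over non-zero field strengths are exactly the spectral families. Hence the model
modulo its spectral parameter embeds in the space of two-forms, and this
parameter is the only degree of freedom invisible to the gauge field. In
geometric terms, a harmonic map from a surface to $S^2$ or $H^2$ is determined
by its Jacobian up to the associated family.

The classical congruence theorems start from metric data. This is so for
holomorphic curves \cite{Ca}, for surfaces of constant mean curvature \cite{La},
and for harmonic maps into $S^n$ and $\CZ\PZ^n$ \cite{BW,DV}. Maps into
Grassmannians which induce a prescribed connection are studied in \cite{Na},
under holomorphicity or Einstein--Hermitian conditions. For general harmonic
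maps and the Jacobian alone, the closest result known to us is that of
Constantin and Mart\'{\i}n \cite{CM} (see also \cite{Ni}). It concerns a flat
target, where the equation is linear and the ambiguity is the larger group
$U(1,1)$. For NLS, Pineau, Ramos and Taylor \cite{PRT} proved that $|Q|$
determines an $L^2$ solution $Q$ up to a phase. The field strength gives only
$\partial_x|Q|^2$. We treat smooth solutions without decay, for which this
distinction matters and exceptions do occur.

The sections are arranged as follows. Section 2 contains the uniqueness result
on which the relativistic models rest. Section 3 applies it to the sinh-Gordon
and sine-Gordon systems. Section 4 deals with backgrounds of any dimension, and
Section 5 with larger gauge groups. Section 6 classifies the bounded solutions
of the Heisenberg model which share a field strength. We end with what remains
open.

\st{Notations.}
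Manifolds are connected and fields are smooth. A tilde marks the second of two
solutions. The target of curvature $\epsilon=\pm1$ is $S^2$ or the hyperbolic
plane $H^2$, with area form $\omega$. We write $\nabla$ for the covariant
derivative of $A$, and $F(A)=f\,du\wedge dv$ in coordinates $(u,v)$. On a
Riemann surface $(u,v)=(z,\bar z)$, and a section $\sigma$ of a Hermitian line
bundle satisfies, off its zeros,
\begin{equation}\label{log}
\partial_z\partial_{\bar z}\log|\sigma|^2=-f\ \ {\rm if}\ \nabla_{\bar z}\sigma=0,
\qquad
\partial_z\partial_{\bar z}\log|\sigma|^2=f\ \ {\rm if}\ \nabla_{z}\sigma=0 .
\end{equation}

\section{Preliminaries: Separated Variables}

In this section $W$ is either a disc in $\CZ$ with $(u,v)=(z,\bar z)$, or an
open rectangle in $\RZ^2$ with coordinates $(u,v)$. A {\it function of $u$} is a
holomorphic function in the first case, and a smooth complex function
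independent of $v$ in the second. Functions of $v$ are defined likewise. Let
${\cal R}$ be the ring generated by both kinds. A zero-free function $\varphi$
with $\partial_u\partial_v\log\varphi=0$ is the product of a function of $u$ and
a function of $v$.

We borrow from Calabi \cite{Ca} the device of treating $z$ and $\bar z$ as
independent. We also use a theorem of Rosenlicht \cite{Ro}: a zero-free regular
function on a product of two irreducible complex varieties is a product of
regular functions on the factors.

\st{Lemma 1.}
Let $n_0,\dots,n_r$ be positive integers with sum $h$. Let $\xi,\xi_i$ be
functions of $u$, let $\eta,\eta_i$ be functions of $v$, and put
$P_i=1-\xi_i\eta_i$. Suppose that
\begin{equation}\label{power}
\xi\,\eta\,D^h\prod_{i=0}^rP_i^{n_i}=N^h,\qquad N,D\in{\cal R},
\end{equation}
and that $\xi,\eta,D,P_i$ have no zeros. Then the functions
$\partial_u\partial_v\log P_i$ are all equal on some non-empty open subset of
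$W$.

\pf Collect the finitely many functions of $u$ occurring in (\ref{power}) into a
map $y:I\to\CZ^k$, and those of $v$ into $w:J\to\CZ^l$. In the real case
$W=I\times J$. In the complex case $I=W$ and $J=\overline W$, and (\ref{power})
holds on all of $I\times J$, since a holomorphic function vanishing on
$v=\bar u$ is zero.

Let $Y$ and $Z$ be the Zariski closures of the images of $y$ and $w$. We may
assume that every non-empty open subset of $I$ has Zariski dense image in $Y$.
This is automatic in the complex case; in the real case shrink $I$ until $Y$ is
minimal. The preimage of a proper subvariety of $Y$ is then closed and nowhere
dense, so $Y$ is irreducible. The same applies to $Z$. Reading our functions as
polynomials in the coordinates, (\ref{power}) holds on $Y\times Z$.

Delete from $Y$ its singular points, the zeros of $\xi$, and the critical points
of those $\xi_i$ which are not constant on $Y$. Do the same in $Z$, and call the
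remaining Zariski open sets $Y^0$ and $Z^0$. At a zero of $P_i$ in
$Y^0\times Z^0$ we have $\xi_i\eta_i=1$. Since $P_i\not\equiv0$, one of
$\xi_i,\eta_i$ is non-constant, and so
$dP_i=-\eta_i\,d\xi_i-\xi_i\,d\eta_i\ne0$ there. Hence the order of $P_i$ along
any prime divisor $\Gamma$ is $0$ or $1$. By (\ref{power}),
\[
\sum_i n_i\,{\rm ord}_\Gamma P_i\equiv0\pmod h .
\]
This sum lies between $0$ and $h$, so all the orders are equal. Thus $P_i/P_0$
is regular and zero-free on the smooth variety $Y^0\times Z^0$, and it is a
product by Rosenlicht's theorem. Therefore
$\partial_u\partial_v\log(P_i/P_0)=0$ on the non-empty open subset of $W$ where
$y(u)\in Y^0$ and $w(v)\in Z^0$.
\fin

Let ${\bf t}$ be a complex vector space of dimension $r\ge1$. Fix
$H_0,\dots,H_r$ spanning ${\bf t}$ and $\alpha_0,\dots,\alpha_r$ spanning
${\bf t}^*$, with relations
\begin{equation}\label{rel}
\sum_i m_iH_i=0,\qquad \sum_i n_i\alpha_i=0,
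\end{equation}
where the $m_i$ and $n_i$ are positive integers. A {\it decomposition} of
$f:W\to{\bf t}$ is a system of smooth complex functions $x_0,\dots,x_r$ with
\begin{equation}\label{dec}
f=\sum_i x_iH_i,\qquad
\partial_u\partial_v\log x_i=-\alpha_i(f)\quad{\rm wherever}\ x_i\ne0 .
\end{equation}
For $r=1$ we always take ${\bf t}=\CZ$, $H_1=-H_0=1$ and
$\alpha_1=-\alpha_0={\rm id}$, so that $f=x_1-x_0$.

\st{Proposition 1.}
Two decompositions of $f$ agree at every point where $f\ne0$.

\pf The first relation in (\ref{rel}) is unique up to a factor, so
$x_i-\tilde x_i=m_ic$ for a function $c$. Suppose that $c\neq0$ and $f\ne0$ at
some point. Pass to a smaller $W$ on which $c$ and some $\alpha_k(f)$ have no
zeros, and each $x_i$ and $\tilde x_i$ vanishes identically or nowhere.

If $x_i\tilde x_i\ne0$, then (\ref{dec}) gives $\tilde x_i/x_i=\xi_i\eta_i$, and
we put $P_i=1-\xi_i\eta_i=m_ic/x_i$. Otherwise exactly one of $x_i,\tilde x_i$
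is non-zero. It equals $\pm m_ic$, and we put $\xi_i=\eta_i=0$, $P_i=1$. Set
\[
L_i=\partial_u\partial_v\log P_i=-\xi_i'\eta_i'/P_i^2 .
\]
In all cases
\[
x_i=\delta_i\,m_i\,c/P_i\ \ {\rm with}\ \delta_i\in\{0,1\},\qquad
\partial_u\partial_v\log c=L_i-\alpha_i(f).
\]
Multiply the last equation by $n_i$ and sum over $i$. With $h=\sum n_i$ this
gives
\begin{equation}\label{ch}
c^h=\xi\,\eta\prod_iP_i^{n_i},\qquad
\alpha_k(f)=L_k-\frac1h\sum_in_iL_i ,
\end{equation}
for zero-free functions $\xi$ of $u$ and $\eta$ of $v$. We also have
$\alpha_k(f)/c=\sum_i\delta_im_i\alpha_k(H_i)/P_i$. Hence the zero-free functions
\[
N=\alpha_k(f)\prod_iP_i^2,\qquad D=N/c
\]
both lie in ${\cal R}$, and (\ref{ch}) gives (\ref{power}). By Lemma 1 the $L_i$
coincide on an open set. There $\alpha_k(f)=0$ by (\ref{ch}), a contradiction.
\fin

\section{Sinh-Gordon and Sine-Gordon Equations}

By \cite[Theorems 1 and 5]{LPR}, maps $S$ from a simply connected manifold to
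$S^2$ or $H^2$, modulo orientation preserving isometries, correspond to gauge
classes of solutions of
\[
F(A)=2\epsilon\,s\wedge s^{\dag},\qquad d_As=0 .
\]
Here $A$ is the pulled back Levi-Civita connection on ${\bf L}=S^*T$, the form
$2s$ is the differential of $S$, and $iF(A)=\epsilon S^*\omega$. On a Riemann
surface $X$ write $s=s'+s''=q_z\,dz+q_{\bar z}\,d\bar z$. The map is harmonic
exactly when
\begin{equation}\label{shg}
f=2\epsilon\,(|q_z|^2-|q_{\bar z}|^2),\qquad
\nabla_{\bar z}q_z=0,\qquad \nabla_zq_{\bar z}=0 .
\end{equation}
This is the conformal sinh-Gordon system. It makes sense for any Hermitian line
bundle on any Riemann surface, and it is preserved by the spectral deformation
\[
s\mapsto s_\lambda=\lambda^{-1}s'+\lambda s'',\qquad|\lambda|=1 .
\]
For simply connected $X$ the corresponding maps $S_\lambda$ form the associated
family of $S$.

\st{Theorem 1.}
Let $({\bf L},A,s)$ and $(\tilde{\bf L},\tilde A,\tilde s)$ solve (\ref{shg}) on
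a Riemann surface $X$, with signs $\epsilon$ and $\tilde\epsilon$. If
$F(A)\not\equiv0$, the following conditions are equivalent:

(I) $F(\tilde A)=F(A)$.

(II) $\tilde\epsilon=\epsilon$, $|\tilde q_z|=|q_z|$ and
$|\tilde q_{\bar z}|=|q_{\bar z}|$.

(III) $\tilde\epsilon=\epsilon$, and for some $\lambda$ a unitary isomorphism
${\bf L}\to\tilde{\bf L}$ carries $(A,s_\lambda)$ to $(\tilde A,\tilde s)$.

\noindent In particular, two harmonic maps from a simply connected $X$ to $S^2$,
or to $H^2$, with $\tilde S^*\omega=S^*\omega\not\equiv0$ satisfy
$\tilde S=\gamma\circ S_\lambda$ for an isometry $\gamma$ and some $\lambda$.

\pf Clearly (III) implies (II) and (II) implies (I). Assume (I). By (\ref{log}),
\[
x_1=2\epsilon|q_z|^2,\qquad x_0=2\epsilon|q_{\bar z}|^2
\]
is a decomposition of $f$, and so is its analogue with tildes. By Proposition 1,
(II) holds on a non-empty open set.

The bundle $\tilde{\bf L}\otimes{\bf L}^{-1}$ is flat. If $s'\not\equiv0$, then
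$g_1=\tilde s'/s'$ is a meromorphic section of it, of unit length on an open
set. A meromorphic function of constant modulus is constant, so $g_1$ is a
parallel unit section on all of $X$. If $s'\equiv0$, then $\tilde s'$ vanishes
on an open set and hence everywhere. The same reasoning applies to the
anti-meromorphic section $g_2=\tilde s''/s''$. If both are defined, then
$g_2=\lambda^2g_1$ for a constant $\lambda$, and $\lambda g_1$ is the required
isomorphism. Otherwise use the one which is defined, with $\lambda=1$.
\fin

\st{Remark.}
The condition $F(A)\not\equiv0$ is necessary: a geodesic composed with any real
harmonic function has $F(A)=0$. By (III), the local datum $F(A)$ also fixes the
holonomy of $A$ around every cycle of $X$.

\st{Corollary.}
Consider two conformal immersions of $X$ with constant mean curvatures
$H,\tilde H$ into three-dimensional space forms of curvatures $k,\tilde k$. If
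the induced metrics $g,\tilde g$ have the same curvature form
$K\,d{\rm vol}\not\equiv0$, then
\[
(H^2+k)\,g=(\tilde H^2+\tilde k)\,\tilde g .
\]
So the metrics are homothetic whenever $H^2+k\ne0$.

\pf Let $g=e^\phi|dz|^2$, and let $U\,dz^2$ be the holomorphic Hopf
differential. The Gauss equation reads
\[
-\phi_{z\bar z}=\tfrac12(H^2+k)e^\phi-2|U|^2e^{-\phi}.
\]
It exhibits a decomposition of $f=-\phi_{z\bar z}$, which is the same function
for both immersions. Proposition 1 gives the assertion on an open set. It
extends to $X$ because $\phi-\tilde\phi$ is harmonic.
\fin

For wave maps into $S^2$, let $(u,v)$ be light-cone coordinates and
$s=q_u\,du+q_v\,dv$. The gauge system, which underlies the sine-Gordon equation,
is
\begin{equation}\label{sg}
f=2(q_u\overline{q_v}-\overline{q_u}q_v),\qquad \nabla_vq_u=0,\qquad
\nabla_uq_v=0 .
\end{equation}
Its spectral deformation is $s_\lambda=\lambda q_u\,du+\lambda^{-1}q_v\,dv$ with
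$\lambda>0$. No analyticity is assumed in the next statement.

\st{Proposition 2.}
Let two solutions of (\ref{sg}) on a domain of $\RZ^2$ have the same nowhere
vanishing field strength. Then $(\tilde A,\tilde s)$ is gauge equivalent to
$(A,s_\lambda)$ for some $\lambda>0$.

\pf We have $\partial_v\log q_u=-A_v$ and $\partial_u\log\overline{q_v}=A_u$, and
$f$ is imaginary. So $x_1=2q_u\overline{q_v}$, $x_0=\overline{x_1}$ is a
decomposition of $f$. Proposition 1 gives $\tilde x_1=x_1$. Put
\[
\lambda=|\tilde q_u|/|q_u|=|q_v|/|\tilde q_v| .
\]
The first quotient is locally independent of $v$ and the second of $u$, so
$\lambda$ is constant. The unit section
$\tilde q_u/(\lambda q_u)=\lambda\tilde q_v/q_v$ of
$\tilde{\bf L}\otimes{\bf L}^{-1}$ is killed by $\nabla_v$ and by $\nabla_u$. It
is the required gauge transformation.
\fin

\section{Backgrounds of Higher Dimension}

Let $X$ be a Riemannian manifold and $S:X\to S^2$ a harmonic map. Where
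$F(A)\ne0$ the map is a submersion. There, for an orthonormal frame $e_\mu$, the
tensor
\[
G=\sum_\mu dS(e_\mu)\otimes dS(e_\mu)
\]
is a positive definite form on the cotangent plane of $S^2$. We call $S$
{\it projectable} if on this set the conformal class of $G$ is locally constant
along the fibres. The condition is empty in dimension two.

We use Sampson's theorem \cite{Sa} that two harmonic maps which agree on a
non-empty open set are equal. We also use that a horizontally conformal
submersion onto a surface with minimal fibres is a harmonic morphism
\cite{BaW}; for such a map $\pi$, a map $\psi$ is harmonic exactly when
$\psi\circ\pi$ is.

\st{Theorem 2.}
Let $S,\tilde S:X\to S^2$ be harmonic maps with
$\tilde S^*\omega=S^*\omega\not\equiv0$. Then $\tilde S$ is a rotation of $S$,
or $S$ is projectable. Suppose that $S$ is projectable with minimal fibres. Then
near each point where $F(A)\ne0$, the two maps are pull-backs, under one
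harmonic morphism, of harmonic maps of a Riemann surface related as in
Theorem~1.

\pf Where $F(A)\neq0$, its kernel is the tangent space to the fibres of either
map. So locally $\tilde S=\varphi\circ S$, where $\varphi$ is an area preserving
map defined on an open set $\Sigma\subset S^2$. Put
\[
C(y_1,y_2,y_3)=\omega\bigl(\nabla d\varphi(y_1,y_2),d\varphi(y_3)\bigr).
\]
This is symmetric in $y_1,y_2$. Differentiating $\varphi^*\omega=\omega$ shows
that it is symmetric in $y_2,y_3$ too. The tension fields satisfy
$\tau(\tilde S)=d\varphi(\tau(S))+\nabla d\varphi(G)$, and therefore
\begin{equation}\label{apolar}
C(G,\cdot)=0 .
\end{equation}

Suppose that $C$ vanishes on a disc. There $\varphi$ pulls the round metric back
to a parallel tensor, which must be a constant multiple of that metric. As
$\varphi$ preserves $\omega$, it is a rotation. By Sampson's theorem $\tilde S$
is then a rotation of $S$ on all of $X$.

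If $\tilde S$ is not a rotation of $S$, it follows that $C\ne0$ on a dense
subset of each $\Sigma$. At such a point take a solution $G$ of (\ref{apolar}),
and a complex linear coordinate $\zeta$ in which $G$ is standard. Then $C$ is
trace-free, so $C={\rm Re}(c\,d\zeta^3)$ with $c\ne0$. For any other symmetric
tensor $G'$ we get $C(G',\cdot)={\rm Re}(c\,G'^{\zeta\zeta}d\zeta)$, which
vanishes only if $G'$ is proportional to $G$. So the class of $G$ is constant on
a dense set of local fibres, and by continuity on all of them.

Finally, let $S$ be projectable with minimal fibres, and give $\Sigma$ the
conformal structure $[G]$. The local projection onto $\Sigma$ is a harmonic
morphism. The inclusion $\Sigma\subset S^2$ and the map $\varphi$ are thus
harmonic for $[G]$, and Theorem 1 applies to them.
\fin

\st{Example.}
Minimality cannot be dropped in the last assertion. Choose an area preserving
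germ $\varphi$ such that, at the base point, $d\varphi$ is not orthogonal and
$C$ is non-zero and trace-free for the round metric. This is possible because
composition with the flow of a cubic Hamiltonian adds an arbitrary cubic form to
$C$. On a small disc $\Sigma$, the solutions of (\ref{apolar}) form a line
bundle spanned by the inverse of a metric $g_\Sigma$. For this metric the
inclusion $\iota$ satisfies $\tau(\varphi)=d\varphi(\tau(\iota))$.

Let $\beta$ be the one-form dual to $-\tau(\iota)$. Give $X=\Sigma\times\RZ$ the
metric $g_\Sigma+(dt-t\beta)^2$, and let $\pi$ be the projection onto $\Sigma$.
The horizontal lift of a vector field $y$ has divergence
${\rm div}\,y+\beta(y)$. Hence
$\tau(\psi\circ\pi)=\tau(\psi)-d\psi(\tau(\iota))$ for every map $\psi$. So
$\iota\circ\pi$ and $\varphi\circ\pi$ are harmonic with the same field strength,
but their energy densities differ over the base point.

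\section{General Gauge Groups}

Let ${\bf g}$ be a complex simple Lie algebra, with simple roots
$\alpha_1,\dots,\alpha_r$, lowest root $\alpha_0$ and coroots $H_0,\dots,H_r$.
These satisfy (\ref{rel}) with $n_0=1$. Let $A$ be a connection for a maximal
torus $T$ of the compact adjoint group. Let $\Phi_i=\phi_i\,dz$ take values in
the line bundle of $\alpha_i$. For signs $\epsilon_i=\pm1$ the affine Toda
system is
\begin{equation}\label{toda}
f=\sum_{i=0}^r\epsilon_i|\phi_i|^2H_i,\qquad\nabla_{\bar z}\phi_i=0 .
\end{equation}
According to the signs, it describes primitive harmonic maps into flag manifolds
\cite{BPW} or cyclic solutions of Hitchin's equations. Its spectral deformation
is $\Phi_i\mapsto\lambda^{-1}\Phi_i$ with $|\lambda|=1$. Some of the $\Phi_i$
may vanish identically.

\st{Theorem 3.}
For two solutions of (\ref{toda}) on a simply connected Riemann surface, with
$F(A)\not\equiv0$, the following conditions are equivalent:

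(I) $F(\tilde A)=F(A)$.

(II) $(\tilde A,\tilde\Phi_i)$ is gauge equivalent to $(A,\lambda^{-1}\Phi_i)$
for some $\lambda$, and $\tilde\epsilon_i=\epsilon_i$ whenever
$\Phi_i\not\equiv0$.

\pf Only (I) $\Rightarrow$ (II) needs proof. After a gauge transformation we
have $\tilde A=A$. By (\ref{log}), $x_i=\epsilon_i|\phi_i|^2$ is a decomposition
of $f$, so $\tilde x_i=x_i$ on an open set. This gives the signs. Since the
$\phi_i$ and $\tilde\phi_i$ are holomorphic, it also gives
$\tilde\Phi_i=c_i\Phi_i$ everywhere, with constants $|c_i|=1$. Choose $\lambda$
with $\lambda^{-h}=\prod_ic_i^{n_i}$, where $h=\sum n_i$. Choose an element of
$T$ which acts on the root space of $\alpha_i$ by $\lambda c_i$ for $i\ge1$. By
(\ref{rel}) it acts on that of $\alpha_0$ by $\lambda c_0$, and so it is the
required gauge transformation.
\fin

We turn to two families of models whose composite gauge field is not abelian.
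Let $N$ be one of $S^n$, $H^n$, $\CZ\PZ^n$, $\CZ H^n$, and let $\epsilon$ be the
sign of its curvature. A harmonic map $S$ from a simply connected Riemann
surface $X$ to $N$ induces a connection $A$ on $E=S^*TN$. Its associated family
$S_\lambda$ has the same connection, and differential
$\lambda^{-1}\partial_zS\,dz+\lambda\,\partial_{\bar z}S\,d\bar z$.

In the real case put $\phi=\partial_zS$, a section of $E\otimes\CZ$. Then
\begin{equation}\label{real}
f=\epsilon\,\phi\wedge\bar\phi,\qquad\nabla_{\bar z}\phi=0 .
\end{equation}
In the complex case $E$ is Hermitian. With the normalization of (\ref{shg}),
write $s=\frac12dS=a\,dz+b\,d\bar z$. Then
\begin{equation}\label{cpn}
f=\epsilon\,(M+({\rm tr}\,M)\,{\bf 1}),\qquad M=aa^*-bb^*,\qquad
\nabla_{\bar z}a=0,\qquad\nabla_zb=0 .
\end{equation}

\st{Theorem 4.}
For harmonic maps $S,\tilde S:X\to N$ with $F(A)\not\equiv0$, the following
conditions are equivalent:

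(I) There is an isometry $S^*TN\to\tilde S^*TN$ which preserves the connections
and which, in the complex case, is linear or antilinear.

(II) $\tilde S=\gamma\circ S_\lambda$ for some $\lambda$ and some isometry
$\gamma$ of $N$.

\pf Clearly (II) implies (I). Assume (I) and identify the two bundles. In the
complex case we may take the identification to be linear, after composing
$\tilde S$ with an antiholomorphic isometry. It suffices to show that on some
disc $d\tilde S=g(dS_\lambda)$, where $g$ is a parallel orthogonal, unitary or
antiunitary map of $E$. Indeed, every such linear map of a tangent space comes
from an isometry of $N$. Uniqueness for the moving frame equations then gives
(II) on the disc, and Sampson's theorem gives it on $X$. We work where $f\ne0$
and shrink the disc freely. In particular, each function or section that we meet
may be assumed to vanish identically or nowhere.

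\medskip\noindent{\it The real case.}
By (\ref{real}), $\phi,\bar\phi$ span the complexification of a plane field
$\Pi$, and $\tilde\phi=\alpha\phi+\beta\bar\phi$ with $|\alpha|^2-|\beta|^2=1$.
If $\beta=0$, then $\alpha$ is holomorphic of modulus one, hence constant, and
we are done. If $\beta\ne0$, the equation $\nabla_{\bar z}\tilde\phi=0$ shows
that $\nabla_{\bar z}\bar\phi\in\Pi\otimes\CZ$, so $\Pi$ is parallel. Once
oriented, $\Pi$ is a Hermitian line bundle on which both differentials give
solutions of (\ref{shg}). Theorem 1 provides $\lambda$ and $g$ on $\Pi$, and we
extend $g$ by the identity.

\medskip\noindent{\it The complex case, rank one.}
Taking traces in (\ref{cpn}) gives $\tilde M=M$, and we may assume that $M$ has
constant rank. Note that multiplying $a$ and $b$ by two constant phases amounts
to a change of $\lambda$ and a scalar $g$.

If $M$ has rank one, then $a,b,\tilde a,\tilde b$ lie in its image line. If
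$b=\tilde b=0$, then $\tilde a/a$ is holomorphic of modulus one, hence constant.
The case $a=\tilde a=0$ is similar. Otherwise the line is preserved by both
$\nabla_{\bar z}$ and $\nabla_z$. On it (\ref{cpn}) reduces to (\ref{shg}), and
Theorem 1 applies.

\medskip\noindent{\it The complex case, rank two.}
Let $\Pi$ be the image of $M$. From $\tilde M=M$ we get
\[
\tilde a=\beta_{11}a+\beta_{12}b,\qquad\tilde b=\beta_{21}a+\beta_{22}b,\qquad
(\beta_{kl})\in U(1,1),
\]
and in particular $|\beta_{12}|=|\beta_{21}|$. If these entries vanish, then
$\beta_{11}$ and $\overline{\beta_{22}}$ are holomorphic of modulus one, and we
are done. Assume that they do not. Then $\nabla_{\bar z}b$ and $\nabla_za$ lie
in $\Pi$, so $\Pi$ is parallel.

The non-zero sections $a\wedge\tilde a$ and $b\wedge\tilde b$ of $\Lambda^2\Pi$
have equal length. The first is killed by $\nabla_{\bar z}$ and the second by
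$\nabla_z$. By (\ref{log}) the curvature $3\epsilon\,{\rm tr}\,M$ of
$\Lambda^2\Pi$ is zero. Hence $|a|=|b|$, $|\tilde a|=|\tilde b|$, and
$\Pi^\perp$ is flat. Moreover $\Pi$ carries a parallel antiunitary map $j$ with
$j^2=-1$ and $jy\perp y$ for all $y$. The sections $c=jb$ and
$\tilde c=j\tilde b$ are holomorphic, and $bb^*+cc^*=|b|^2{\bf 1}$ on $\Pi$. So
$\tilde M=M$ becomes
\begin{equation}\label{rho}
aa^*+cc^*-\tilde a\tilde a^*-\tilde c\tilde c^*=\varrho\,{\bf 1},\qquad
\varrho=|b|^2-|\tilde b|^2 .
\end{equation}

If $a\wedge c=\tilde a\wedge\tilde c=0$, the left side is
$2(aa^*-\tilde a\tilde a^*)$. This is indefinite, since $a\wedge\tilde a\ne0$,
and (\ref{rho}) fails. After exchanging the two solutions if necessary, we may
therefore take $a,c$ as a holomorphic frame of $\Pi$, and write
\[
\tilde a=p_{11}a+p_{12}c,\qquad\tilde c=p_{21}a+p_{22}c
\]
with holomorphic coefficients. From $|a\wedge\tilde a|=|c\wedge\tilde c|\neq0$
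we get $|p_{12}|=|p_{21}|\neq0$. Expand (\ref{rho}) in $aa^*,ac^*,ca^*,cc^*$.
The coefficients of ${\bf 1}$ form the inverse Gram matrix of the frame, whose
diagonal entries are equal because $|a|=|c|$. Hence $|p_{11}|=|p_{22}|$.

Holomorphic functions of equal modulus differ by a constant phase. Multiplying
$b$ and $\tilde b$ by constant phases, we can thus arrange $p_{22}=p_{11}$ and
$p_{21}=p_{12}$. Put $e_\pm=(a\pm c)/\sqrt2$ and $p_\pm=p_{11}\pm p_{12}$. Then
$\tilde e_\pm=p_\pm e_\pm$, and (\ref{rho}) reads
\begin{equation}\label{pm}
(1-|p_+|^2)\,e_+e_+^*+(1-|p_-|^2)\,e_-e_-^*=\varrho\,{\bf 1}.
\end{equation}

Suppose first that $e_+\perp e_-$. Being holomorphic, these sections then span
parallel lines. By (\ref{cpn}) the curvatures of the lines are $\pm f_0$, where
$f_0=\frac\epsilon2(|e_+|^2-|e_-|^2)\ne0$. This is a decomposition of $f_0$, and
$\tilde e_\pm$ give another. By Proposition 1, $|p_\pm|=1$, so $p_\pm$ are
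constants. Write ${\rm diag}(p_+,p_-)=\lambda^{-1}g$ with $\det g=1$. Then $g$
is parallel and commutes with $j$. Hence $\tilde a=\lambda^{-1}ga$ and
$\tilde b=\lambda gb$, and we extend $g$ by the identity.

Suppose finally that $\langle e_+,e_-\rangle\ne0$. The off-diagonal terms of
(\ref{pm}) give $\varrho=0$, so again $p_\pm$ are constants of modulus one. As
$|a|=|c|$ and $|\tilde a|=|\tilde c|$, both $\langle e_+,e_-\rangle$ and
$\langle\tilde e_+,\tilde e_-\rangle$ are imaginary. Thus $p_+/p_-$ is real.
Since $p_{12}\neq0$, we obtain $p_{11}=0$. So, up to constant phases,
$\tilde a=jb$ and $\tilde b=ja$, which says that $\tilde s=j(s)$. Extend $j$ by
a parallel antiunitary map of the flat bundle $\Pi^\perp$.
\fin

\st{Remark.}
For $N=H^3$ the system (\ref{real}) is Hitchin's equation for $SU(2)$
\cite{Hi}. So on the universal cover a non-flat connection determines its Higgs
field up to a constant phase and a parallel gauge transformation.

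\section{Heisenberg Model and Nonlinear Schr\"odinger Equation}

Let $X=\RZ^2$ with coordinates $(t,x)$. By \cite{ZT} and \cite[Theorem 4]{LPR},
solutions of $S_t=S\times S_{xx}$ modulo rotations correspond to solutions,
modulo constant phases, of
\[
iQ_t+Q_{xx}+2|Q|^2Q=0 .
\]
Under this correspondence $F(A)=2i\,\partial_x|Q|^2\,dt\wedge dx$.

The spectral parameter is the velocity $v$ in the Galileo transformation
\[
Q_v(t,x)=e^{i(vx-v^2t)}Q(t,x-2vt).
\]
The spin field of $Q_v$, evaluated at $(t,x+2vt)$, solves
$S_t-2vS_x=S\times S_{xx}$, and its field strength does not depend on $v$. Every
solution of this equation arises in this way. Whether the field strength misses
anything besides $v$ is thus the question whether $\partial_x|Q|^2$ determines
$Q$ up to a phase.

Let ${\cal B}$ be the class of NLS solutions all of whose derivatives, including
$Q$ itself, are bounded on each strip $|t|\le T$. It is Galileo invariant.

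\st{Lemma 2.}
Two solutions in ${\cal B}$ which agree on a non-empty open set are equal.

\pf The difference solves a linear Schr\"odinger equation in one space dimension
with locally bounded potential. A solution of such an equation which vanishes on
an open set vanishes on every line $t={\rm const}$ meeting that set \cite{Is}.
So the two solutions agree at some time. The modulation space
$M^{\infty,1}(\RZ)$ is a Banach algebra containing $C_b^2(\RZ)$, and
$e^{it\partial_x^2}$ is bounded on it locally uniformly in $t$ \cite{BO}.
Duhamel's formula and Gronwall's lemma in this space finish the proof.
\fin

Put $\rho=|Q|^2$, $j=2\,{\rm Im}(\bar QQ_x)$ and $E=4|Q_x|^2$, so that
$\rho E=\rho_x^2+j^2$. The first three conservation laws are
\begin{equation}\label{cons}
\rho_t=-j_x,\qquad j_t=(\rho_{xx}+2\rho^2-E)_x,\qquad
(E-4\rho^2)_t=8\,\partial_x{\rm Re}(\bar Q_xQ_t).
\end{equation}
In the moving frame, a Galileo transformation replaces $j$ by $j+2v\rho$.

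A {\it travelling wave} is a Galileo transform of a standing wave
$e^{i\Omega t}q(x)$, where $q''+2|q|^2q=\Omega q$. For a standing wave, $j$ and
${\cal E}=|q'|^2+\rho^2-\Omega\rho$ are constant, so the wave lies in
${\cal B}$. Moreover
\[
\rho_x^2=P(\rho),\qquad \rho_{xx}=\tfrac12P'(\rho),\qquad
P(\rho)=-4\rho^3+4\Omega\rho^2+4{\cal E}\rho-j^2 .
\]
If $\rho$ is not constant, then $P$ has roots $e_1\le0\le e_2<e_3$, and $\rho$
varies between $e_2$ and its maximum $e_3=\rho(x_0)$. The case $e_1=e_2$ is the
soliton. In all other cases $\rho$ is periodic, and we call the wave periodic.

Take a point $(c,\tilde j)$ of the real oval
\begin{equation}\label{oval}
\tilde j^{\,2}=-P(-c),\qquad e_1\le-c\le e_2 .
\end{equation}
Let $\tilde q$ be the standing wave profile with
\[
\tilde\Omega=\Omega+3c,\qquad\tilde q(x_0)=\sqrt{e_3+c},\qquad
\tilde q'(x_0)=i\tilde j\big/\bigl(2\sqrt{e_3+c}\bigr).
\]
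Its cubic shares with $P(\,\cdot-c)$ the two leading coefficients, the constant
term and the non-zero root $e_3+c$. So the two cubics coincide, and
$|\tilde q|^2=\rho+c$. We call these solutions the {\it companions} of the
standing wave, and define those of a travelling wave by the Galileo
transformation. They form a closed curve for a periodic wave, and reduce to the
wave itself for the soliton.

\st{Theorem 5.}
For $Q,\tilde Q\in{\cal B}$ with $\partial_x|Q|^2\not\equiv0$, the following
conditions are equivalent:

(I) $F(\tilde A)=F(A)$.

(II) Up to a constant phase, either $\tilde Q=Q$, or $Q$ is a periodic
travelling wave and $\tilde Q$ is one of its companions.

\pf We have seen that (II) implies (I). Assume (I), so that
$\tilde\rho-\rho=c(t)$. As in \cite{PRT}, we start from the continuity equation.
A function of $t$ alone which is the $x$-derivative of a function bounded in $x$
must vanish. Apply this to the differences of the laws (\ref{cons}) in turn.
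The first shows that $c$ is constant and $\tilde j-j=d(t)$. The second shows
that $d$ is constant and $\tilde E-E-4c\rho=\kappa(t)$. In the third, the
difference of the densities is $\kappa-4c\rho-4c^2$, with time derivative
$\kappa'+4cj_x$, so $\kappa$ is constant too. Subtracting the identities
$\rho E=\rho_x^2+j^2$ of the two solutions gives
\begin{equation}\label{con}
cE+(\rho+c)(4c\rho+\kappa)=2dj+d^2 .
\end{equation}

Let $c=d=0$. Then $\bar QQ_x=\frac12(\rho_x+ij)$ is the same for both solutions.
On a rectangle where $Q\ne0$, the quotient $\tilde Q/Q$ therefore depends only
on $t$. It is constant, since both solve the linear equation with potential
$2\rho$. Lemma 2 gives the first alternative of (II).

Let $c=0$ and $d\ne0$. By (\ref{con}), $j=\kappa\rho/(2d)-d/2$. After a common
Galileo transformation we have $j=-d/2$, so $\rho_t=0$ and $Q$ has no zeros.
Write $Q=\sqrt\rho\,e^{i\theta}$. Both
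\[
\theta_x=j/(2\rho),\qquad
\theta_t=(\sqrt\rho)_{xx}/\sqrt\rho+2\rho-\theta_x^2
\]
are independent of $t$. Hence $\theta_t$ is constant, and $Q$ is a standing
wave.

Let $c\ne0$. A common Galileo transformation makes $d=0$. With
$\Omega=-c-\kappa/(4c)$ and $R=e^{-i\Omega t}Q$, equation (\ref{con}) and NLS
become
\begin{equation}\label{R}
|R_x|^2+\rho^2-\Omega\rho=-\kappa/4,\qquad -iR_t=R_{xx}+2\rho R-\Omega R .
\end{equation}
Differentiating the first equation in $x$ and using the second gives
${\rm Im}(\bar R_xR_t)=0$. So on a rectangle where $\rho_x\ne0$ we have
$R_t+\mu R_x=0$ for a real function $\mu$. The operator
$\partial_t+\mu\partial_x$ kills $\rho$ and sends $R_x$ to $-\mu_xR_x$. Applied
to the first equation of (\ref{R}), it gives $\mu_x=0$. Thus locally
$R=\Gamma(x-\int\mu\,dt)$, with
\[
\Gamma''+2|\Gamma|^2\Gamma-\Omega\Gamma=i\mu\Gamma' .
\]
As $\Gamma'\ne0$, this forces $\mu$ to be a constant $2v$. Then
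$q(x)=e^{-ivx}\Gamma(x)$ solves $q''+2|q|^2q=(\Omega-v^2)q$. So $Q$ agrees with
a travelling wave on an open set, and everywhere by Lemma 2.

In the last two cases $\tilde Q$ is also a travelling wave, by symmetry. The
speeds agree, because $\tilde\rho_x=\rho_x$ is not constant. So we may assume
that both are standing waves. From $\tilde\rho=\rho+c$ we get
$\tilde P=P(\,\cdot-c)$, and both densities have a maximum at $x_0$. The
constant term of $\tilde P$ and the signs of its roots give (\ref{oval}). Hence
$\tilde Q$ is a companion of $Q$ up to a phase. Since $(c,d)\ne(0,0)$, the oval
is not a point, and the wave is periodic.
\fin

\section{Conclusions}

In \cite{LPR} the $\sigma$-model is traded for a connection together with a
charged field, and the spectral parameter appears as a symmetry of that pair.
We have proved a converse for the two-dimensional models above. Once the field
equations hold, a non-flat connection determines the solution up to the spectral
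parameter, the periodic waves of the Heisenberg model being the only exception
in the classes considered. When the gauge group is abelian the field strength is
enough.

These are uniqueness theorems. They do not give an explicit differential
equation characterizing the two-forms which occur as field strengths. We have
also not settled whether Theorem 4 extends, with suitable exceptions, to the
other symmetric spaces, and in particular to Hitchin's equations of higher rank.
Theorem 3 covers the case in which both Higgs fields are cyclic for the same
torus.

\begin{thebibliography}{99}
\bibitem{LPR} S.-S. Lin, O. K. Pashaev and S.-S. Roan, Gauge symmetry and
integrable models, arXiv preprint, September 1997.
\bibitem{Po} K. Pohlmeyer, Integrable Hamiltonian systems and interactions
through quadratic constraints, Commun. Math. Phys. 46 (1976) 207--221.
\bibitem{ZT} V. E. Zakharov and L. A. Takhtajan, Equivalence of the nonlinear
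Schr\"odinger equation and the equation of a Heisenberg ferromagnet, Theor.
Math. Phys. 38 (1979) 17--23.
\bibitem{Ca} E. Calabi, Isometric imbedding of complex manifolds, Ann. Math. 58
(1953) 1--23.
\bibitem{La} H. B. Lawson, Complete minimal surfaces in $S^3$, Ann. Math. 92
(1970) 335--374.
\bibitem{BW} J. Bolton and L. M. Woodward, Congruence theorems for harmonic maps
from a Riemann surface into $\CZ\PZ^n$ and $S^n$, J. London Math. Soc. 45 (1992)
363--376.
\bibitem{DV} B. Dioos and J. Van der Veken, The Bonnet problem for harmonic maps
to the three-sphere, Adv. Geom. 19 (2019).
\bibitem{Na} Y. Nagatomo, Harmonic maps into Grassmannian manifolds,
arXiv:1408.1504.
\bibitem{CM} O. Constantin and M. J. Mart\'{\i}n, A harmonic maps approach to
fluid flows, arXiv:1604.02637.
\bibitem{Ni} I. Nikitin, On planar harmonic functions with identical Jacobians,
arXiv:2509.08922.
\bibitem{PRT} B. Pineau, J. P. G. Ramos and M. A. Taylor, Phase retrieval for
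Schr\"odinger evolutions, arXiv:2609.30511.
\bibitem{Ro} M. Rosenlicht, Toroidal algebraic groups, Proc. Amer. Math. Soc. 12
(1961) 984--988.
\bibitem{Sa} J. H. Sampson, Some properties and applications of harmonic
mappings, Ann. Sci. \'Ecole Norm. Sup. 11 (1978) 211--228.
\bibitem{BaW} P. Baird and J. C. Wood, {\it Harmonic Morphisms between
Riemannian Manifolds}, Oxford University Press, 2003.
\bibitem{BPW} J. Bolton, F. Pedit and L. Woodward, Minimal surfaces and the
affine Toda field model, J. reine angew. Math. 459 (1995) 119--150.
\bibitem{Hi} N. J. Hitchin, The self-duality equations on a Riemann surface,
Proc. London Math. Soc. 55 (1987) 59--126.
\bibitem{Is} V. Isakov, Carleman type estimates in an anisotropic case and
applications, J. Differential Equations 105 (1993) 217--238.
\bibitem{BO} \'A. B\'enyi and K. A. Okoudjou, Local well-posedness of nonlinear
dispersive equations on modulation spaces, Bull. London Math. Soc. 41 (2009)
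549--558.
\end{thebibliography}

\end{document}
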